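# A short proof of the Littlewood–Helgason theorem for compact quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Youn extended Helgason's theorem on random Fourier series to compact quantum groups. His proof uses the noncommutative Khintchine inequality, the cotype 2 property of von Neumann preduals, and norm estimates for Gaussian matrices. We derive both parts of his theorem from one elementary lemma, proved by a second derivative test and a product of two $2\times2$ matrices. We also show that the power of the dimension lost in the non-Kac case cannot be reduced.

## 1. Introduction

### Notation

We follow the conventions of [Y]. Let $\mathbb G$ be a compact quantum group, $A=C_r(\mathbb G)$ and $M(\mathbb G)=A^*$. Let $u^\alpha\in M_{n_\alpha}(A)$, for $\alpha\in\operatorname{Irr}(\mathbb G)$, be its irreducible unitary representations. Their entries span a dense $*$-subalgebra of $A$. Put $\overline{u^\alpha}=((u^\alpha_{ij})^*)_{i,j}$. In suitable bases there are positive invertible diagonal matrices $Q_\alpha$ such that

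$$
v^\alpha:=Q_\alpha^{1/2}\,\overline{u^\alpha}\,Q_\alpha^{-1/2}\ \text{ is unitary},\qquad d_\alpha:=\operatorname{tr}Q_\alpha=\operatorname{tr}Q_\alpha^{-1}.
$$

These facts are standard; see [NT, Chapter 1]. We say that $\mathbb G$ is of *Kac type* if every $Q_\alpha$ is the identity.

A functional $\mu\in M(\mathbb G)$ is determined by its Fourier coefficients

$$
\widehat\mu(\alpha)_{ij}=\mu\big((u^\alpha_{ji})^*\big).
$$

Let $\ell^\infty(\widehat{\mathbb G})$ be the C\*-algebra of bounded families $B=(B_\alpha)$ with $B_\alpha\in M_{n_\alpha}$. Its unitary group is $\mathcal U=\prod_\alpha U(n_\alpha)$. For $f\in M(\mathbb G)$, the statement

$$
f_B\sim\sum_\alpha d_\alpha\operatorname{tr}\big(B_\alpha\widehat f(\alpha)Q_\alpha u^\alpha\big)\in M(\mathbb G)
$$

means that there is a functional $f_B\in M(\mathbb G)$ with Fourier coefficients $B_\alpha\widehat f(\alpha)$.

**Theorem** (Youn [Y, Theorem 1.2]). *Let $f\in M(\mathbb G)$, and suppose that $f_U\in M(\mathbb G)$ for every $U\in\mathcal U$.*

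1. *If $\mathbb G$ is of Kac type, then $\displaystyle\sum_\alpha n_\alpha\operatorname{tr}\big(\widehat f(\alpha)^*\widehat f(\alpha)\big)<\infty$.*
2. *For arbitrary $\mathbb G$, $\displaystyle\sum_\alpha\frac{d_\alpha}{n_\alpha}\operatorname{tr}\big(Q_\alpha\widehat f(\alpha)^*\widehat f(\alpha)\big)<\infty$.*

### Earlier work

The theorem is due to Littlewood [L] for the circle and to Helgason [He] for compact groups; see also [FR]. The only earlier proof we know for quantum groups is Youn's. It derives (1) from the noncommutative Khintchine inequality in $L^1$ [LPP], and (2) from the cotype 2 theorem [T]. Both parts also use a bound for the expected norm of a normalized Gaussian matrix $G_n$ [MP].

In the arXiv version of [Y], that bound is applied to $\mathbb E\max_{\alpha\in F}\|G_{n_\alpha}\|$ for finite sets $F$. For the circle this expectation grows like $\sqrt{\log|F|}$. That step therefore needs a further argument, such as a comparison of Gaussian and unitary averages.

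One could replace these tools by the noncommutative Grothendieck inequality [P, Ha], but this moves the work into the quoted theorem. There are also direct proofs of the relevant Khintchine inequalities, by Haagerup and Musat [HM] and, for the entries of a Haar unitary, by Li and Shi [LS]. They proceed through fourth moments, spectral truncation and iteration.

### What is new

Sections 2 and 3 prove both parts by a single argument. Beyond elementary C\*-algebra theory and the facts recalled above, we use only the Hahn–Banach and closed graph theorems. The proof involves no random variables, truncation or iteration. It does not use the Haar state, the orthogonality relations or noncommutative $L^p$-spaces. It bounds both sums by $41K^2$, where $K$ is the norm of the map $B\mapsto f_B$.

The point is that a weak Grothendieck-type inequality is enough. Our lemma bounds the projective norm of a tensor $S$ up to an error term involving $S^*S$. Allowing this error term makes the lemma easy to prove, and in our application the error term is easy to bound.

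Differentiating twice along unitary groups at a maximum is an idea from Haagerup's proof of the Grothendieck inequality [Ha]; see also [KS]. The use of a norming functional is the usual dissipativity argument of Lumer and Phillips [LuP]. The entries of our test tensor are essentially the test functions of [Y].

Section 4 is independent of the proof. It shows that $n_\alpha^{-1}$ in (2) cannot be replaced by $n_\alpha^{-\theta}$ for any $\theta<1$. The case $\theta=0$ disproves the conjecture in [Y, §3.3] that the hypothesis of the theorem always implies $f\in L^2(\mathbb G)$.

## 2. The lemma

Let $A$ be a unital C\*-algebra. Let $\mathcal B=\bigoplus_{\alpha\in F}M_{n_\alpha}$, with $F$ finite and with matrix units $e^\alpha_{ij}$. The projective norm

$$
\|T\|_\pi=\inf\Big\{\sum_k\|b_k\|\,\|a_k\| : T=\sum_k b_k\otimes a_k\Big\}
$$

makes $\mathcal B\otimes A$ a unital Banach algebra. The same applies to $M_2(\mathcal B)\otimes A$, whose elements we write as $2\times2$ matrices over $\mathcal B\otimes A$. Extracting an entry and inserting an entry are contractions between $M_2(\mathcal B)$ and $\mathcal B$. They are therefore contractions for the projective norms too.

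**Lemma.** *Let $S=\sum_{\alpha,i,j}e^\alpha_{ij}\otimes s^\alpha_{ij}\in\mathcal B\otimes A$ and $\rho>0$. If*

$$
\sum_{\alpha,i,j}n_\alpha\big((s^\alpha_{ij})^*s^\alpha_{ij}+s^\alpha_{ij}(s^\alpha_{ij})^*\big)\le\rho^2\,1,
$$

*then*

$$
\|S\|_\pi\le4\rho+\rho^{-1}\|S^*S\|_\pi .
$$

*Proof.* By scaling, assume $\rho=1$. For $k=(\alpha,i,j)$ put

$$
b_k=n_\alpha^{-1/2}\begin{pmatrix}0&0\\ e^\alpha_{ij}&0\end{pmatrix}\in M_2(\mathcal B),\qquad a_k=n_\alpha^{1/2}s^\alpha_{ij}\in A .
$$

Then $\sum_k(b_k^*b_k+b_kb_k^*)=1$. After adding one more pair, with $b_0=0$ and a suitable $a_0\ge0$, we also have $\sum_k(a_k^*a_k+a_ka_k^*)=1$.

Let $x_1,\dots,x_m$ be the real and imaginary parts of all the elements $z_k=b_k\otimes1-1\otimes a_k^*$. Then

$$
D:=\sum_l x_l^2=\frac12\sum_k(z_k^*z_k+z_kz_k^*)=1-\sum_k(b_k\otimes a_k+b_k^*\otimes a_k^*)=\begin{pmatrix}1&-S^*\\-S&1\end{pmatrix}.
$$

Each $x_l$ has the form $b\otimes1+1\otimes a$ with $b$ and $a$ self-adjoint. So for real $t$, the element $e^{\mathrm itx_l}=e^{\mathrm itb}\otimes e^{\mathrm ita}$ has projective norm at most $1$.

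Put $Z=\begin{pmatrix}2&0\\S&0\end{pmatrix}$. By Hahn–Banach, there is a real-linear functional $\varphi$ of norm one with $\varphi(Z)=\|Z\|_\pi$. The function $t\mapsto\varphi(e^{\mathrm itx_l}Z)$ has a maximum at $t=0$. Its second derivative there is $-\varphi(x_l^2Z)$, so $\varphi(x_l^2Z)\ge0$. Summing over $l$ gives $\varphi(DZ)\ge0$. On the other hand,

$$
(1+D)Z=\begin{pmatrix}2&-S^*\\-S&2\end{pmatrix}\begin{pmatrix}2&0\\S&0\end{pmatrix}=\begin{pmatrix}4-S^*S&0\\0&0\end{pmatrix}.
$$

Hence

$$
\|S\|_\pi\le\|Z\|_\pi\le\varphi\big((1+D)Z\big)\le4+\|S^*S\|_\pi .\qquad\blacksquare
$$

## 3. Proof of the theorem

A unital C\*-algebra is spanned by its unitaries, so $f_B\in A^*$ for every $B\in\ell^\infty(\widehat{\mathbb G})$. The linear map $B\mapsto f_B$ has closed graph, because the Fourier coefficients are continuous on $A^*$ and separate its points. Let $K<\infty$ be its norm.

Fix a finite set $F\subset\operatorname{Irr}(\mathbb G)$ and let $\mathcal B=\bigoplus_{\alpha\in F}M_{n_\alpha}\subset\ell^\infty(\widehat{\mathbb G})$. The linear functional on $\mathcal B\otimes A$ defined by $L(B\otimes a)=f_B(a)$ satisfies $|L(T)|\le K\|T\|_\pi$.

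Write $X_\alpha=\widehat f(\alpha)$. Set $c_\alpha=1$ for part (1) and $c_\alpha=1/n_\alpha$ for part (2). We must bound

$$
\sigma^2:=\sum_{\alpha\in F}c_\alpha d_\alpha\operatorname{tr}(Q_\alpha X_\alpha^*X_\alpha)
$$

independently of $F$, and we may assume $\sigma>0$. We test $L$ on

$$
S=\bigoplus_{\alpha\in F}c_\alpha\,Q_\alpha^{-1}(u^\alpha)^*Q_\alpha X_\alpha^*\in\mathcal B\otimes A .
$$

Within one block we drop the index $\alpha$. Write $Q=\operatorname{diag}(q_i)$ and $r_j=\sum_kq_k|X_{jk}|^2$, so that $\sum_iq_i^{-1}=d$ and $\sum_jr_j=\operatorname{tr}(QX^*X)$. The entries of $S$ are

$$
s_{ij}=c\,q_i^{-1}\sum_kq_k\overline{X_{jk}}\;u_{ki}^*=c\,q_i^{-1/2}\sum_kq_k^{1/2}\,\overline{X_{jk}}\;v_{ki}.\tag{3.1}
$$

Since $f_{e_{ij}}(u_{ki}^*)=(e_{ij}X)_{ik}=X_{jk}$, we get $f_{e_{ij}}(s_{ij})=c\,q_i^{-1}r_j$. Summing over $\alpha,i,j$ gives $L(S)=\sigma^2$.

We claim that in both cases

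$$
\sum_{\alpha,i,j}n_\alpha\big((s^\alpha_{ij})^*s^\alpha_{ij}+s^\alpha_{ij}(s^\alpha_{ij})^*\big)\le2\sigma^2\,1
\qquad\text{and}\qquad\|S^*S\|_\pi\le\sigma^2.\tag{3.2}
$$

**Part (1).** Here $S=\bigoplus_\alpha(u^\alpha)^*X_\alpha^*$, so $S^*S=\big(\bigoplus_\alpha X_\alpha X_\alpha^*\big)\otimes1$ is an elementary tensor. Thus $\|S^*S\|_\pi\le\max_{\alpha\in F}\|X_\alpha\|^2\le\sigma^2$. Summing the diagonal entries of a block of $S^*S$ gives $\sum_{i,j}s_{ij}^*s_{ij}=\operatorname{tr}(X^*X)1$. Since $\overline u$ is unitary, we also have

$$
\sum_{i,j}s_{ij}s_{ij}^*=\sum_{j,k,l}\overline{X_{jk}}X_{jl}\sum_iu_{ki}^*u_{li}=\operatorname{tr}(X^*X)1 .
$$

As $d_\alpha=n_\alpha$, this proves (3.2).

**Part (2).** By (3.1), $s_{ij}$ is the product of a scalar row of norm $c\,q_i^{-1/2}r_j^{1/2}$ and a column of the unitary $v$. Hence $\|s_{ij}\|^2\le c^2q_i^{-1}r_j$. As $n_\alpha c_\alpha^2=c_\alpha$, we obtain

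$$
\sum_{\alpha,i,j}n_\alpha\|s^\alpha_{ij}\|^2\le\sigma^2 .
$$

This gives the first inequality in (3.2). For the second, write $S^*S=\sum_{\alpha,i,j,l}e^\alpha_{jl}\otimes(s^\alpha_{ij})^*s^\alpha_{il}$ and use Cauchy–Schwarz:

$$
\|S^*S\|_\pi\le\sum_{\alpha,i}\Big(\sum_j\|s^\alpha_{ij}\|\Big)^2\le\sum_{\alpha,i,j}n_\alpha\|s^\alpha_{ij}\|^2\le\sigma^2 .
$$

**Conclusion.** By (3.2), the lemma applies with $\rho=\sqrt2\,\sigma$ and gives

$$
\sigma^2=L(S)\le K\|S\|_\pi\le K\Big(4\sqrt2+\frac1{\sqrt2}\Big)\sigma=\frac{9}{\sqrt2}K\sigma .
$$

So $\sigma^2\le41K^2$ for every finite $F$. This proves (1) and (2). $\blacksquare$

The proof is unchanged if $C_r(\mathbb G)$ is replaced by the universal C\*-algebra of $\mathbb G$.

## 4. The exponent in (2) is optimal

**Proposition.** *For every $\theta<1$ there are a compact matrix quantum group $\mathbb G$ and $f\in M(\mathbb G)$ such that $f_U\in M(\mathbb G)$ for all $U\in\mathcal U$, but*

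$$
\sum_\alpha\frac{d_\alpha}{n_\alpha^{\theta}}\operatorname{tr}\big(Q_\alpha\widehat f(\alpha)^*\widehat f(\alpha)\big)=\infty .
$$

We use two known facts.

**(a)** The Haar state $h$ satisfies the orthogonality relation (see [NT, Chapter 1])

$$
h\big(u^\beta_{st}(u^\alpha_{ij})^*\big)=\delta_{\alpha\beta}\,\delta_{si}\,\delta_{tj}\,(Q_\alpha)_{jj}/d_\alpha .
$$

**(b)** Let $N\ge2$, and let $Q\in M_N$ be positive, invertible and diagonal, with $\operatorname{tr}Q=\operatorname{tr}Q^{-1}$. The free unitary quantum group [VW] is the universal compact quantum group generated by an $N$-dimensional unitary representation $u$ for which $Q^{1/2}\overline uQ^{-1/2}$ is unitary. By Banica's fusion rules [B, Théorème 1], the tensor powers $u^{\otimes m}$, $m\ge1$, are irreducible. Labelling them by $m$, we have $n_m=N^m$ and $Q_m=Q^{\otimes m}$.

*Proof.* Given $\alpha$ and $C\in M_{n_\alpha}$, put

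$$
x=d_\alpha\sum_{i,j}(Q_\alpha^{-1}C)_{ij}\,u^\alpha_{ji},\qquad\mu_{\alpha,C}(a)=h(xa).
$$

By (a), the Fourier coefficient of $\mu_{\alpha,C}$ at $\alpha$ is $C$, and all its other coefficients vanish. By Cauchy–Schwarz and (a),

$$
\|\mu_{\alpha,C}\|^2\le h(xx^*)=d_\alpha\operatorname{tr}(C^*Q_\alpha^{-1}C)\le d_\alpha\|Q_\alpha^{-1}\|\operatorname{tr}(C^*C).\tag{4.1}
$$

Choose an integer $N\ge2$ with $N^{1-\theta}\ge12$. In (b), take

$$
Q=\gamma\operatorname{diag}(N,1,\dots,1),\qquad\gamma=\Big(\frac{N-1+1/N}{2N-1}\Big)^{1/2}.
$$

Then $\operatorname{tr}Q=\operatorname{tr}Q^{-1}$, and

$$
R:=\frac{\|Q\|}{\|Q^{-1}\|}=\frac{N^2-N+1}{2N-1}\ge\frac N3\ge4N^\theta .
$$

Let $P_m$ be the rank-one projection onto the top eigenspace of $Q_m$, and set

$$
X_m=2^{-m}\big(d_m\|Q_m^{-1}\|\big)^{-1/2}P_m .
$$

By (4.1), $\|\mu_{m,U_mX_m}\|\le2^{-m}$ for every unitary $U_m$. Hence $f=\sum_{m\ge1}\mu_{m,X_m}$ converges in $M(\mathbb G)$, and so does $f_U=\sum_{m\ge1}\mu_{m,U_mX_m}$ for every $U\in\mathcal U$. However, for every $m\ge1$,

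$$
\frac{d_m}{n_m^\theta}\operatorname{tr}(Q_mX_m^*X_m)=\Big(\frac{R}{4N^\theta}\Big)^m\ge1 .\qquad\blacksquare
$$
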